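# The excluded-minor approximation of treedepth is quadratic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a graph of treewidth less than $t$, with no complete binary tree of height $h$ as a minor and no path on $2^b$ vertices, has treedepth $O(h(t+b))$. The best previous bound was $O(thb)$. The new bound is tight up to a constant factor, jointly in all three parameters. In particular, the optimal exponent in the Kawarabayashi–Rossman theorem is $2$.

## 1. Introduction

Let $\mathrm{BT}_h$ be the complete binary tree of height $h$, which has $2^h$ leaves. Logarithms are to base $2$. For positive integers $t,h,b$, let $f(t,h,b)$ be the maximum treedepth of a graph that has treewidth less than $t$, no $\mathrm{BT}_h$ minor, and no path on $2^b$ vertices as a subgraph.

### Previous results

Kawarabayashi and Rossman [8] proved that $f(k,k,k)=O(k^5\log^2k)$. Thus treewidth, binary trees and paths together approximate treedepth polynomially.

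Czerwiński, Nadara and Pilipczuk [2] improved this to $O(k^3)$, and their proof gives $f(t,h,b)=O(thb)$. They also exhibited trees showing that $f(k,k,k)=\Omega(k^2)$, and wrote that an upper bound $O(k^{3-\varepsilon})$ "seems challenging".

The bound $O(thb)$ was later split into two steps. Groenland, Joret, Nadara and Walczak [5] showed that these graphs have pathwidth $O(th)$. Hatzel, Joret, Micek, Pilipczuk, Ueckerdt and Walczak [6] showed that graphs of pathwidth less than $a$ with no path on $2^b$ vertices have treedepth $O(ab)$. Each step is tight. Whether their composition $O(thb)$ can be improved is left as an open problem in [6].

### New results

We solve this problem by determining the order of $f$.

**Theorem 1.** For all positive integers $t,h,b$,
$$f(t,h,b)\le 7200\,h\,(t+b).$$

**Theorem 2.** If $t\ge2$, $h\ge 2\log t+4$ and $b\ge 2\log(th)$, then
$$f(t,h,b)\ge \tfrac1{33}\,h\,(t+b).$$

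In particular, $f(k,k,k)=\Theta(k^2)$. Logarithmic side conditions like those in Theorem 2 cannot be avoided: excluding $\mathrm{BT}_h$ already bounds the treewidth by $O(2^h)$, and excluding the path already bounds the treedepth by $2^b$.

Theorem 1 also improves the Kush–Rossman lower bound [10] on the monotone and $\mathrm{AC}^0$ formula size of coloured $G$-subgraph isomorphism, from $n^{\tilde\Omega(\operatorname{td}(G)^{1/3})}$ to $n^{\tilde\Omega(\operatorname{td}(G)^{1/2})}$. See Section 8.

### Outline and sources of ideas

We measure binary trees by the rank introduced in [5]. The aim is to lower the rank at an amortized cost of $O(t+b)$ in treedepth per unit of rank.

The main new tool is a packing lemma (Lemma 6). Suppose that $2^{\Theta(j)}$ disjoint connected sets each almost block a linkage of $\Theta(j)$ paths. Suppose also that each contains a set of rank $r$ that the linkage can be rerouted to avoid. Then the graph has rank at least $r+j$.

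Using this lemma at geometrically increasing scales, we either lower the rank in proportion to the cost paid, or find a few paths whose removal would lower it substantially. In the second case we try to eliminate those paths using small balanced separators. If this fails, we find a wider linkage and repeat. A single potential function accounts for all costs.

Several ingredients have precedents. The spine in Section 5 comes from [5]. Using the logarithm of the size of a linkage as a potential comes from [6]. Step 3 of Lemma 6 adapts a standard argument from proofs of the grid theorem [11, 1]. Lemma 4 is in the spirit of the pebble-motion results of [9], and token games on linkages appear in [4].

## 2. Preliminaries

Graphs are finite and simple. A vertex set is *connected* if it is nonempty and induces a connected subgraph. We write $\operatorname{td}(C)$ for $\operatorname{td}(G[C])$, and the components of $C$ are those of $G[C]$.

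Recall that the treedepth of a graph is the maximum over its components, that $\operatorname{td}(\emptyset)=0$, and that $\operatorname{td}(C)=1+\min_{v\in C}\operatorname{td}(C\setminus\{v\})$ for connected $C$. Equivalently, it is the least possible number of vertices on a longest root-to-leaf path of an *elimination forest*: a rooted forest on the vertex set in which the ends of every edge of the graph are comparable.

For $A,B\subseteq V(G)$, an *$A$–$B$ path* starts in $A$ and ends in $B$; it may be a single vertex. An *$A$–$B$ separator* is a vertex set meeting every such path. Let $\kappa_G(A,B)$ be the maximum number of disjoint $A$–$B$ paths. By Menger's theorem, this is the minimum size of an $A$–$B$ separator.

### Rank

Following [5], let $\mathcal T_0$ be the class of connected graphs. Let $\mathcal T_{r+1}$ consist of the connected graphs that have three disjoint vertex sets, each inducing a graph in $\mathcal T_r$, such that any two are joined by a path avoiding the third. We have $\mathcal T_{r+1}\subseteq\mathcal T_r$, and each class is closed under taking connected supergraphs.

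The *rank* $\rho(F)$ of a nonempty vertex set $F$ is the largest $r$ such that some subset of $F$ induces a graph in $\mathcal T_r$. Put $\rho(\emptyset)=-1$ and $\rho(G)=\rho(V(G))$. Rank is monotone under inclusion, and every nonempty set has a component of the same rank.

Besides textbook facts, the proof of Theorem 1 uses only the following two published results.

**Fact A** ([5, Lemma 2.2]). Every graph in $\mathcal T_h$ contains a subdivision of $\mathrm{BT}_h$.

**Fact B** ([3]; see [5, Lemma 3.2]). Every connected graph has a tree decomposition $(T,\beta)$ of minimum width such that, for every edge $e$ of $T$ and each component of $T-e$, the union of the bags in that component is connected.

Given a tree decomposition $(T,\beta)$ and a connected set $D$, let $T(D)$ be the subtree formed by the nodes whose bags meet $D$. We use the Helly property: pairwise intersecting subtrees of a tree have a common node.

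**Lemma 3.** Let $\operatorname{tw}(G)<t$, and let $C\subseteq V(G)$ be connected.

(a) If $\operatorname{td}(C)>|Z|$, then some component $D$ of $C\setminus Z$ has $\operatorname{td}(D)\ge\operatorname{td}(C)-|Z|$.

(b) Let $d\ge0$ be an integer, and let $\mathcal F$ be a family of connected sets such that $C$ does not contain $2^d$ disjoint members of $\mathcal F$. If $\operatorname{td}(C)>dt$, then some connected $D\subseteq C$ contains no member of $\mathcal F$ and has $\operatorname{td}(D)\ge\operatorname{td}(C)-dt$.

*Proof.* Deleting a vertex lowers treedepth by at most one, which gives (a).

For (b), use induction on $d$. If $d=0$, take $D=C$. Otherwise, consider the connected subsets of $C$ that contain $2^{d-1}$ disjoint members of $\mathcal F$. Any two of them intersect. By the Helly property, a bag $Z$ of size at most $t$ meets them all. Apply (a) to $Z$, and apply the induction hypothesis to the resulting component. ∎

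## 3. Binary trees in ladders

Consider pebbles placed on distinct vertices of a graph. A *move* slides one pebble along an edge to an unoccupied vertex.

**Lemma 4.** Let $U$ be a connected graph with $n>3m$ vertices. Place at most $m$ pebbles on $U$, exactly two of which are red. If no sequence of moves puts the red pebbles on adjacent vertices, then $U$ has a path with at least $n-3m$ vertices, all of degree $2$ in $U$.

*Proof.* Consider pairs consisting of a reachable configuration and a path $R$ containing both red pebbles. Call a pebble *inner* if it lies on $R$ strictly between the red ones. Let $q$ be the minimum number of inner pebbles over all pairs, and call a pair *tight* if it attains $q$.

We have $q\ge1$, since otherwise the red pebbles could be made adjacent. Hence $m\ge q+2\ge3$. Sliding pebbles along $R$ preserves tightness. By the minimality of $q$:

$(*)$ In a tight pair, no inner pebble has an unoccupied neighbour outside $R$.

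Among tight pairs in which $R$ carries only the red and inner pebbles, choose one with $R$ longest.

We claim that every vertex outside $R$ is occupied. Suppose a component $K$ of $U-V(R)$ has an unoccupied vertex. Choose an edge $vy$ with $v\in V(R)$ and $y\in V(K)$. By moves within $K$, make $y$ unoccupied. If $v$ is an end of $R$, we can extend $R$ by $y$, contrary to its choice. Otherwise, slide the $q+2$ pebbles of $R$ onto a $(q+2)$-vertex subpath having $v$ as an internal vertex. This contradicts $(*)$. The claim follows, so $R$ has at least $n-m$ vertices.

It remains to show that every vertex $v$ of $R$ with at least $m$ vertices of $R$ on each side has degree $2$. Suppose $v$ has a third neighbour $y$. If $y\in V(R)$, orient $R$ so that $y$ comes after $v$; otherwise orient $R$ arbitrarily. There is a path $R'$ that agrees with $R$ up to $v$, has at least two vertices after $v$, and misses a neighbour $y'$ of $v$:

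- If $y\notin V(R)$, take $R'=R$ and $y'=y$.
- If at least two vertices of $R$ lie strictly between $v$ and $y$, stop $R$ just before $y$, and take $y'=y$.
- If exactly one vertex lies between them, call it $y'$ and bypass it using the edge $vy$.

Slide the $q+2$ pebbles of $R$ to its first $q+2$ vertices, all of which precede $v$. If $y'$ is occupied, move its pebble through $v$ to the last vertex of $R'$. Now slide the leading red pebble to the successor of $v$ on $R'$, and the next pebble to $v$. This configuration and $R'$ form a tight pair violating $(*)$. ∎

A *ladder* with $n$ rows and $N$ columns is a graph on $[n]\times[N]$ specified by connected graphs $H_1,\dots,H_N$ on $[n]$. Its edges are all $(p,i)(p,i+1)$, together with $(p,i)(q,i)$ for $pq\in E(H_i)$. One vertex $(x_i,i)$ in each column is *marked*. A minor model of $\mathrm{BT}_s$ is *marked* if the branch set of every leaf contains a marked vertex.

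It is essential that the number of columns in the next lemma is only $2^{O(n)}$. Applying the pigeonhole principle to spanning trees of the $H_i$ would require $2^{\Theta(n\log n)}$ columns.

**Lemma 5.** Let $s\ge1$ and $n\ge8(s+1)$. Every ladder with $n$ rows and at least $4^n$ columns contains a marked model of $\mathrm{BT}_s$.

*Proof.* Put $m=s+1$. Since $(4/3)^n\ge9^{s+1}\ge12\cdot4^s$, we can form $2^{s+1}3^n$ consecutive *blocks*, each consisting of $6\cdot2^s$ consecutive columns. The *union graph* of a block is the union of its graphs $H_i$.

**Case 1: some union graph $U$ has a path of $3m$ vertices, all of degree $2$ in $U$.**

Split this path into three segments of $m$ vertices. Each $H_i$ in the block is a connected spanning subgraph of $U$, so it omits at most one edge of the path. Hence some segment is entirely present in $H_i$ and does not contain $x_i$. A shortest path in $H_i$ from $x_i$ to this segment reaches it at one of its ends.

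There are six choices of a segment and an end, so some $2^s$ columns $c_1<\dots<c_{2^s}$ make the same choice. Write the segment as $p_0p_1\cdots p_s$, starting at the chosen end.

Identify the nodes of $\mathrm{BT}_s$ at height $d$ with the dyadic intervals of length $2^d$ in $[2^s]$. To such an interval $[u,v]$, assign the subpath of row $p_d$ from column $c_u$ to column $c_v$. These subpaths form a model of $\mathrm{BT}_s$. Extend each leaf within its column, along the shortest path chosen above, to the marked vertex. This gives a marked model.

**Case 2: no union graph has such a path.**

We sweep from left to right. After column $i$, we maintain at most $m$ disjoint marked models of complete binary trees within the first $i$ columns. Each model has a designated vertex $(p,i)$ in its root branch set, and we represent the model by a pebble on $p$.

In the next column, say $i$, a model with pebble $p$ may *wait* by adding $(p,i)$ to its root branch set. We either let all models wait, or perform one of the following actions while all uninvolved models wait.

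- *Slide.* If $p$ is occupied, $q$ is unoccupied and $pq\in E(H_i)$, add $(p,i)$ and $(q,i)$ to the root branch set of the model at $p$. Move its pebble to $q$.
- *Create.* If $x_i$ is unoccupied, start a model $\{(x_i,i)\}$ of $\mathrm{BT}_0$, with its pebble on $x_i$.
- *Merge.* If two models of the same height have pebbles $p,q$ with $pq\in E(H_i)$, combine them under the new root branch set $\{(p,i),(q,i)\}$. Keep the pebble on $p$.

To build $\mathrm{BT}_s$, recursively build two copies of $\mathrm{BT}_{s-1}$, one after the other, and merge them. This schedule uses $2^{s+1}-1$ creations and merges, and at most $s+1=m$ pebbles at a time. It therefore suffices to show that, from any state at the start of a block, the next scheduled operation can be completed within $3^n$ blocks.

If this operation is a merge, colour its two pebbles red. Colour all other pebbles grey. A *pattern* records whether each row is empty, grey or red. Let $\mathcal R_a$ be the set of patterns reachable after the next $a$ blocks using only waits and slides. Since waiting is allowed, $\mathcal R_0\subseteq\mathcal R_1\subseteq\cdots$. There are at most $3^n$ patterns, so $\mathcal R_a=\mathcal R_{a+1}$ for some $a<3^n$.

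Let $U$ be the union graph of the $(a+1)$st of these blocks. Any single move in $U$ can be made during that block. Therefore $\mathcal R_a$ is closed under moves in $U$, and hence under arbitrary sequences of such moves.

For a merge, Lemma 4 and the assumption of Case 2 show that $\mathcal R_a$ contains a pattern whose red pebbles are adjacent in $U$. Reach that pattern, wait for a column of the next block containing the required edge, and merge.

For a creation, let $i$ be the first column of the $(a+1)$st block. Since $U$ is connected and $n>m$, some pattern in $\mathcal R_a$ has $x_i$ unoccupied. Reach that pattern and create.

In both cases, we then wait until the block ends. ∎

## 4. The packing lemma

**Lemma 6.** Let $G$ be a graph and $A,B\subseteq V(G)$. For $F\subseteq V(G)\setminus(A\cup B)$, write $\kappa(F)=\kappa_{G-F}(A,B)$. Let $j\ge1$ and $r$ be integers.

Suppose there are $2^{168j}$ disjoint connected sets $D_i\subseteq V(G)\setminus(A\cup B)$, and possibly empty subsets $F_i\subseteq D_i$, such that
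$$\kappa(D_i)<24j,\qquad \kappa(F_i)\ge96j,\qquad \rho(F_i)\ge r.$$
Then $\rho(G)\ge r+j$.

*Proof.* Put $w=24j$, so there are $2^{7w}$ sets $D_i$. Replace each nonempty $F_i$ by a component of the same rank; this preserves the hypotheses. Choose an $A$–$B$ separator $S_i$ of $G-D_i$ with $|S_i|<w$.

**Step 1: ordering the sets.** Draw an arc $i\to l$ when $S_i$ meets $D_l$. All outdegrees are less than $w$, so the underlying graph is $2w$-colourable. Keeping at least a $1/(2w)$ fraction of the indices, we may assume that $S_i\cap D_l=\emptyset$ for all $i,l$.

Let $L_i$ and $R_i$ be the sets of vertices reachable in $G-(D_i\cup S_i)$ from $A$ and from $B$, respectively. They are disjoint. Write $i\prec l$ if
$$D_i\subseteq L_l\quad\text{and}\quad D_l\subseteq R_i.$$
We cannot have both $i\prec l$ and $l\prec i$.

For $i\ne l$, take an $A$–$B$ path avoiding $S_i\cup S_l$. One exists because $\kappa_G(A,B)\ge4w$. It meets both $D_i$ and $D_l$; say it meets $D_i$ first. As $D_i$ is connected and avoids $D_l\cup S_l$, we get $D_i\subseteq L_l$. The last vertex of the path in $D_i\cup D_l$ cannot belong to $D_i$, since it would then lie in $R_l$. So it belongs to $D_l$, which gives $D_l\subseteq R_i$. Thus $i\prec l$.

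For any three indices, one path avoids all three separators, so $\prec$ is transitive. Renumber the indices so that $\prec$ is the usual order.

**Step 2: avoiding many $F_i$ simultaneously.** Select every $(2w+1)$st index, starting with the first. Call the selected indices $i_1<\dots<i_M$, and put $F^*=\bigcup_{a=1}^M F_{i_a}$. We claim that
$$\kappa(F^*)\ge2w. \tag{1}$$

Let $Z$ be any set of fewer than $2w$ vertices. We find an $A$–$B$ walk avoiding $Z\cup F^*$. For each $a<M$, choose $m_a$ with $i_a<m_a<i_{a+1}$ and $D_{m_a}\cap Z=\emptyset$. The sets $D_{m_a}$ are connected and avoid $Z\cup F^*$.

Fix $1<a<M$, and put $u=m_{a-1}$ and $v=m_a$. Since $\kappa(F_{i_a})\ge4w$, some $A$–$B$ path avoids
$$F_{i_a}\cup Z\cup S_u\cup S_v.$$
It meets $D_u$ before $D_v$. Take the subpath that ends at its first vertex in $D_v$ and starts at its last preceding vertex in $D_u$.

The interior of this subpath lies in $L_v$. It also lies in $R_u$, because $D_v\subseteq R_u$. Every selected $F_i$ other than $F_{i_a}$ lies in $L_u$ or in $R_v$. Hence the subpath joins $D_u$ to $D_v$ and avoids $Z\cup F^*$.

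Similarly, take an $A$–$B$ path avoiding $F_{i_1}\cup Z\cup S_{m_1}$. It stays in $L_{m_1}$ until it first meets $D_{m_1}$, so its initial segment joins $A$ to $D_{m_1}$ and avoids $Z\cup F^*$. Symmetrically, we can join $D_{m_{M-1}}$ to $B$. Combining all these paths through the sets $D_{m_a}$ gives the required walk. This proves (1).

From now on, keep only the selected indices.

**Step 3: extracting a ladder.** Contract each nonempty $F_i$ to one vertex and mark it. If $F_i$ is empty, mark an arbitrary vertex of $D_i$. Every marked vertex represents a connected set of $G$ of rank at least $r^+:=\max(r,0)$. By (1), there are still $2w$ disjoint $A$–$B$ paths.

Continue contracting edges within the sets $D_i$ for as long as this preserves the existence of $2w$ disjoint $A$–$B$ paths. A contracted vertex inherits any mark. Call the resulting graph $G'$ and the resulting sets $D_i'$. Fix disjoint $A$–$B$ paths $P_1,\dots,P_{2w}$ in $G'$, oriented from $A$ to $B$.

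Contraction does not increase the number of disjoint paths, so $\kappa_{G'-D_i'}(A,B)<w$. Thus each $D_i'$ meets more than $w$ of the fixed paths.

Call an $A$–$B$ separator of $G'$ of size $2w$ a *cut*. A cut consists of exactly one vertex from each fixed path. Contracting any further edge within $D_i'$ would produce a separator of size less than $2w$, so the two ends of that edge belong to a cut of $G'$. As $D_i'$ is connected and has more than one vertex, each of its vertices lies in a cut. In particular, all its vertices lie on the fixed paths.

For cuts $Z,Z'$, let $Z\wedge Z'$ consist of the earlier of their two vertices on each path, and let $Z\vee Z'$ consist of the later ones. Both are cuts. Indeed, suppose an $A$–$B$ path avoids $Z\wedge Z'$. Let $v$ be its first vertex in $Z\cup Z'$, say $v\in Z\cap V(P_p)$. The vertex of $Z'$ on $P_p$ strictly precedes $v$. Following the path to $v$ and then following $P_p$ gives an $A$–$B$ walk avoiding $Z'$, a contradiction. The argument for $Z\vee Z'$ is symmetric.

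Take a list of cuts covering all the $D_i'$. Replacing two cuts by their meet and join preserves their union. Performing these replacements according to a fixed sorting network, such as bubble sort, sorts the vertices on all paths simultaneously. We obtain cuts $Z_1,Z_2,\dots$ that cover all the $D_i'$ and advance weakly along every fixed path.

Let $I_i=\{a:Z_a\cap D_i'\ne\emptyset\}$. This is an interval of integers. Otherwise, $D_i'$ would avoid some $Z_a$ while having vertices both before and after it on the fixed paths. By connectivity, some edge would join a vertex before $Z_a$ to a vertex after $Z_a$, contradicting that $Z_a$ is a separator.

Each integer belongs to at most $2w$ of the intervals $I_i$. Since interval graphs are perfect, we can keep at least a $1/(2w)$ fraction of the indices so that their intervals are disjoint. If $I_i$ precedes $I_l$, then on every fixed path all vertices of $D_i'$ precede all vertices of $D_l'$.

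Finally, keep at least a $2^{-2w}$ fraction of the remaining indices so that all their sets $D_i'$ meet exactly the same fixed paths. Let $n$ be the number of these paths, so $w<n\le2w$. As $w\ge24$, the number of indices left is at least
$$\frac{2^{7w}}{2w\,(2w+1)\,2w\,2^{2w}}\ge 2^{4w}\ge4^n.$$

Partition each of the $n$ paths into consecutive subpaths, one for each remaining $D_i'$, containing the vertices of $D_i'$ on that path. Contract these subpaths and discard unneeded vertices and edges. The result is a ladder with $n$ rows and at least $4^n$ columns. Its columns are connected because the $D_i'$ are, and each column takes its mark from the corresponding $D_i'$.

**Step 4: gaining rank.** Since $n>24j\ge8(2j+1)$, Lemma 5 gives a marked model of $\mathrm{BT}_{2j}$. Undo the contractions. We obtain a model in $G$ in which every leaf branch set induces a graph in $\mathcal T_{r^+}$.

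For a node at height $2a$, the union of the branch sets in its subtree induces a graph in $\mathcal T_{r^++a}$. This follows by induction on $a$, using the subtrees of three grandchildren. At the root we get $\rho(G)\ge r^++j\ge r+j$. ∎

## 5. Locating the sets of maximum rank

In a connected graph $G$, call a set *critical* if it is connected and has rank $\rho(G)$.

**Lemma 7.** Let $G$ be connected with $\operatorname{tw}(G)<t$.

(a) Some set, consisting of the vertices of at most one path and at most $2t$ further vertices, meets every critical set.

(b) For every $X\subseteq V(G)$ and every integer $W\ge1$, there are sets $Z,Y$ with
$$|Z|\le2\min(W,t),\qquad |Y|\le3t,$$
and the following property. If $C$ is a component of $G-Z$ with $|C\cap X|>|X|/2$, and $D\subseteq C\setminus Y$ is critical, then there are $A,B\subseteq V(G)\setminus D$ such that

- $W\le\kappa_G(A,B)\le t$, and
- every critical subset of $D$ is an $A$–$B$ separator in $G$.

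*Proof.* Take a tree decomposition $(T,\beta)$ as in Fact B. Call an edge $e$ of $T$ *essential* if each component of $T-e$ contains $T(D)$ for some critical set $D$.

If no edge is essential, the subtrees $T(D)$ of critical sets pairwise intersect. So one bag meets every critical set. This proves (a), and (b) holds vacuously with $Y$ equal to that bag and $Z=\emptyset$.

Suppose there is an essential edge. Every edge between two essential edges is essential, so the essential edges form a subtree. Suppose three of them share a node $x$, and choose a critical set beyond each. For each of the three edges, the union of the bags on the side containing $x$ is connected, avoids the corresponding critical set, and contains the other two. This puts $G$ in $\mathcal T_{\rho(G)+1}$, which is impossible. Hence the essential edges form a path $x_0x_1\cdots x_m$, which we call the *spine*.

For $1\le i\le m$, let $L_i$ and $R_i$ be the unions of the bags on the $x_{i-1}$ side and the $x_i$ side of the edge $x_{i-1}x_i$. These sets are connected. The $L_i$ increase, the $R_i$ decrease, and $\kappa_G(L_i,R_l)\le t$ for $i\le l$. We need three observations.

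**(S1)** *If $D$ is critical, then $T(D)$ meets the spine.*

Otherwise $T(D)$ lies in a component of $T$ minus the spine. The edge joining this component to the spine would be essential, since its other side contains a whole side of a spine edge.

**(S2)** *Let $D$ be connected and $i<l$. If $T(D)$ contains a spine node between $x_i$ and $x_l$, but neither of these two nodes, then $D$ avoids $L_{i+1}\cup R_l$.*

This holds because $T(D)$ is a subtree.

**(S3)** *If $i\le l$, every critical set $D$ avoiding $L_i\cup R_l$ is an $L_i$–$R_l$ separator.*

To see this, choose critical sets $D'\subseteq L_i\setminus R_i$ and $D''\subseteq R_l\setminus L_l$. The three sets are disjoint. The connected set $L_l$ contains $D,D'$ and avoids $D''$. The connected set $R_i$ contains $D,D''$ and avoids $D'$. An $L_i$–$R_l$ path avoiding $D$ would, together with $L_i$ and $R_l$, connect $D'$ to $D''$ avoiding $D$. This would again put $G$ in $\mathcal T_{\rho(G)+1}$.

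For (a), take $\beta(x_0)\cup\beta(x_m)$ together with any $L_1$–$R_m$ path. By (S1)–(S3), this set meets every critical set.

For (b), let $c\in\{0,\dots,m\}$ be largest such that $c=0$ or $|X\setminus R_c|\le|X|/2$. If $c<m$, then $|X\setminus R_{c+1}|>|X|/2$, and therefore $|X\setminus L_{c+1}|\le|X|/2$.

Let $a\in\{0,\dots,c\}$ be largest such that $a=0$ or $\kappa_G(L_a,R_c)<W$. Let $d\in\{c,\dots,m\}$ be smallest such that $d=m$ or $\kappa_G(L_{c+1},R_{d+1})<W$.

Let $Z$ be the union of a minimum $L_a$–$R_c$ separator (omitted if $a=0$) and a minimum $L_{c+1}$–$R_{d+1}$ separator (omitted if $d=m$). Put
$$Y=\beta(x_a)\cup\beta(x_c)\cup\beta(x_d).$$
These sets have the required sizes.

Let $C$ and $D$ be as in (b). If $a>0$, then $C$ avoids $L_a$: otherwise it would avoid $R_c$, and so contain at most half of $X$. Similarly, if $d<m$, then $C$ avoids $R_{d+1}$. By (S1), $T(D)$ therefore contains some $x_i$ with $a<i<c$ or $c<i<d$.

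In the first case take $(A,B)=(L_{a+1},R_c)$. In the second take $(A,B)=(L_{c+1},R_d)$. The choice of $a$ or $d$ gives $\kappa_G(A,B)\ge W$. The remaining assertions follow from (S2) and (S3). ∎

## 6. Proof of Theorem 1

Let $G$ have treewidth less than $t$ and no path on $2^b$ vertices. Put $k=t+b$. We prove that
$$\operatorname{td}(G)\le7200\,k\,(\rho(G)+1). \tag{2}$$
If $G$ has no $\mathrm{BT}_h$ minor, then $\rho(G)\le h-1$ by Fact A, and Theorem 1 follows.

### The potential

For integers $-1\le r\le p$ and $0\le\lambda\le k$, define
$$\varphi(p,r,\lambda)=3600k(p+r+2)+1536(p-r)\lambda.$$
If $(p',r',\lambda')\le(p,r,\lambda)$ coordinatewise and both triples are in this domain, then
$$\varphi(p',r',\lambda')\le\varphi(p,r,\lambda)-3600k(p-p'). \tag{3}$$
To check this, first increase $\lambda'$ to $\lambda$, then $p'$ to $p$, and finally $r'$ to $r$. The last step does not decrease $\varphi$, because $1536\lambda\le3600k$.

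A *state* is a pair $(C,X)$ with $C$ connected, $X\subseteq C$ and $|X|<2^k$. Put $\lambda(X)=\lceil\log(|X|+1)\rceil\le k$. If $X\ne\emptyset$ and $|X'|\le|X|/2$, then $\lambda(X')\le\lambda(X)-1$. Define
$$\Phi(C,X)=\varphi\big(\rho(C),\rho(C\setminus X),\lambda(X)\big).$$

We claim that every state satisfies $\operatorname{td}(C)\le\Phi(C,X)$. Applying this to each component of $G$, with $X=\emptyset$, gives (2).

Suppose the claim is false, and choose a counterexample $(C,X)$ with $\Phi:=\Phi(C,X)$ minimum. Write
$$p=\rho(C),\qquad r=\rho(C\setminus X),\qquad g=p-r.$$
By minimality, for every state $(D,X')$ and every $\delta>0$,
$$\Phi(D,X')\le\Phi-\delta\quad\Longrightarrow\quad\operatorname{td}(D)<\operatorname{td}(C)-\delta. \tag{4}$$
Taking $X'=X\cap D$ and using (3), we obtain, for connected $D\subseteq C$ and $e\ge1$,
$$\rho(D)\le p-e\quad\Longrightarrow\quad\operatorname{td}(D)<\operatorname{td}(C)-3600ke. \tag{5}$$

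We apply Lemmas 6 and 7 in the graph $G[C]$ throughout.

### Step 1: the gap $g$ is positive

Suppose $g=0$. Lemma 7(a) gives $X'\subseteq C$ with $|X'|<2t+2^b\le2^k$ and $\rho(C\setminus X')=p-e$ for some $e\ge1$. Then
$$\Phi(C,X')\le\Phi-3600ke+1536ke<\Phi,$$
contradicting (4). Hence $g\ge1$, and in particular $X\ne\emptyset$.

Let $J$ be the power of $4$ with $2g\le J<8g$. Since $g\le p+1$,
$$\operatorname{td}(C)>\Phi\ge3600kg>229Jt.$$
The total loss of treedepth in the applications of Lemma 3 below is at most $229Jt$. So the treedepth hypothesis of that lemma always holds.

### Step 2: finding a wide linkage

Apply Lemma 7(b) to $X$ with $W=96J$, obtaining $Z$ and $Y$. Choose a component $C_1$ of $C\setminus Z$ with $\operatorname{td}(C_1)\ge\operatorname{td}(C)-|Z|$.

If $|C_1\cap X|\le|X|/2$, then by (3),
$$\Phi(C_1,X\cap C_1)\le\varphi(p,r,\lambda(X)-1)=\Phi-1536g.$$
This contradicts (4), since $|Z|\le192J<1536g$. Hence $|C_1\cap X|>|X|/2$.

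Since $|Z|+|Y|\le5t$, some component $D_0$ of $C_1\setminus Y$ has
$$\operatorname{td}(D_0)\ge\operatorname{td}(C)-5t.$$
By (5), $D_0$ is critical in $G[C]$. Let $A,B\subseteq C\setminus D_0$ be given by Lemma 7(b). For $F\subseteq D_0$, write $\kappa(F)=\kappa_{G[C]-F}(A,B)$. Then
$$96J\le\kappa(\emptyset)\le t,\qquad \kappa(D)=0\ \text{ for every critical }D\subseteq D_0. \tag{6}$$

### Step 3: passing through the scales

For $j\in\{1,4,16,\dots,J\}$, let $\mathcal F_j$ be the family of connected sets $D\subseteq D_0$ such that

- $\kappa(D)<24j$, and
- some possibly empty $F\subseteq D$ has $\kappa(F)\ge96j$ and $\rho(F)>p-j$.

Since $\rho(C)=p$, Lemma 6 shows that $\mathcal F_j$ has no $2^{168j}$ disjoint members.

Apply Lemma 3(b) successively to these families. We obtain connected sets
$$D_0\supseteq D_1\supseteq D_4\supseteq\dots\supseteq D_J$$
such that $D_j\notin\mathcal F_j$ and
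$$\operatorname{td}(D_j)\ge\operatorname{td}(C)-5t-168t(1+4+\dots+j)\ge\operatorname{td}(C)-229jt. \tag{7}$$

We show by induction that
$$\kappa(D_j)<24j\qquad\text{for }j=1,4,\dots,J. \tag{8}$$

For $j=1$, (5) and (7) show that $D_1$ is critical, so $\kappa(D_1)=0$ by (6).

Let $j>1$, and suppose that $\kappa(D_j)\ge24j=96(j/4)$. By induction, $D_{j/4}$ satisfies the first condition for membership in $\mathcal F_{j/4}$. It is not a member, so its subset $D_j$ has $\rho(D_j)\le p-j/4$. Now (5) gives
$$\operatorname{td}(D_j)<\operatorname{td}(C)-900kj,$$
contradicting (7). This proves (8).

### Step 4: replacing $X$ by the linkage

By (6), there are $96J\le t$ disjoint $A$–$B$ paths in $G[C]$. Let $X'$ be the set of their vertices in $D_J$. Each path has fewer than $2^b$ vertices, so $|X'|<t2^b\le2^k$. Thus $(D_J,X')$ is a state.

The paths avoid $D_J\setminus X'$, so $\kappa(D_J\setminus X')\ge96J$. From (8) and $D_J\notin\mathcal F_J$, we conclude that
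$$-1\le\rho(D_J\setminus X')\le p-J.$$
Using (3) and $J-g\ge J/2$, we get
$$
\begin{aligned}
\Phi(D_J,X')&\le\varphi(p,p-J,k)\\
&=3600k(p+r+2)-3600k(J-g)+1536kJ\\
&\le\Phi-264kJ.
\end{aligned}
$$
By (4), $\operatorname{td}(D_J)<\operatorname{td}(C)-264kJ$. This contradicts (7), and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

We use a recursive construction like the one for trees in [2, Section 7]. A similar construction with cliques appears in [7].

Let $H$ be a connected graph with $|H|\ge2$ vertices, one of which is its root. Put $H^{(1)}=H$. To form $H^{(d+1)}$, start with a copy of $H$ and join each of its vertices by one edge to the root of a fresh copy of $H^{(d)}$. The root of the initial copy of $H$ is the root of $H^{(d+1)}$.

Clearly $\operatorname{tw}(H^{(d)})=\operatorname{tw}(H)$. A path meets at most $2d-1$ copies of $H$, so it has fewer than $2d|H|$ vertices. We also have
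$$\operatorname{td}(H^{(d)})\ge d(\operatorname{td}(H)-1)+1. \tag{9}$$

To prove (9), put $a=\operatorname{td}(H^{(d)})$. For a nonempty set $S$ of vertices in the initial copy of $H$ in $H^{(d+1)}$, let $S^+$ consist of $S$ and its attached copies of $H^{(d)}$. We show by induction on $|S|$ that $\operatorname{td}(S^+)\ge\operatorname{td}(S)+a-1$. This is clear if $|S|=1$, and for disconnected $S$ it follows by passing to components. Otherwise $S^+$ is connected, and deleting any vertex from it leaves $(S\setminus\{v\})^+$ intact for some $v\in S$. Hence
$$\operatorname{td}(S^+)\ge1+\min_{v\in S}\operatorname{td}\big((S\setminus\{v\})^+\big)\ge\operatorname{td}(S)+a-1.$$
Taking $S=V(H)$ proves (9) by induction on $d$.

Now assume the hypotheses of Theorem 2. They imply $h\ge6$ and $2^b\ge t^2h^2$.

**The term $hb$.** Let $H$ be a path on $2^{\lfloor b/2\rfloor}$ vertices, and let $d=\lceil h/2\rceil-1\ge h/3$. Then $H^{(d)}$ is a tree, and its paths have fewer than $h2^{b/2}\le2^b$ vertices.

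Its pathwidth is at most $d$. Indeed, inductively add each vertex of the initial path to all bags of its attached copy, and concatenate these decompositions with a two-vertex bag for each edge of the path. Since $\operatorname{pw}(\mathrm{BT}_h)=\lceil h/2\rceil$ (a result of Scheffler; see [5]), there is no $\mathrm{BT}_h$ minor. By (9),
$$f(t,h,b)\ge d\lfloor b/2\rfloor\ge hb/9.$$

**The term $ht$.** Put
$$q=\lfloor t/2\rfloor,\qquad \ell=\lceil\log t\rceil+1,\qquad d=\lfloor h/(2\ell)\rfloor.$$
Then $q\ge t/3$ and $\ell\ge2$. Since $h\ge2\ell$, we also have $d\ge h/(4\ell)$.

As in [6], form $H$ from a path on $2^\ell-1$ vertices by replacing each vertex with a $q$-clique and each edge with a complete bipartite graph. Then $\operatorname{tw}(H)\le2q-1<t$ and
$$|H|<t2^{\ell-1}\le\min(2^{2\ell-2},2t^2).$$

We have $\operatorname{td}(H)\ge q\ell$. In any elimination forest, each of the $q$-cliques is a chain. Their deepest vertices induce a path of treedepth $\ell$, so $\ell$ of these vertices lie on one root-to-leaf path. That path contains all $\ell$ corresponding cliques.

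Paths in $H^{(d)}$ have fewer than $2d|H|<ht^2\le2^b$ vertices.

Every forest contained in $H$ has treedepth at most $\log|H|+1\le2\ell$. Consequently, every forest contained in $H^{(d)}$ has treedepth at most $2\ell d\le h$: inductively, hang the elimination forest for each attached copy below its attachment vertex. If $\mathrm{BT}_h$ were a minor of $H^{(d)}$, it would be a minor of such a forest. This is impossible, because treedepth is minor-monotone and $\operatorname{td}(\mathrm{BT}_h)=h+1$. By (9),
$$f(t,h,b)\ge d(q\ell-1)\ge dq\ell/2\ge ht/24.$$

Finally, $\max(hb/9,\,ht/24)\ge h(t+b)/33$. ∎

## 8. Consequences

**Grids, trees and paths.** Let $\gamma(k)\ge k$ be an integer such that every graph of treewidth at least $\gamma(k)$ has a $k\times k$ grid minor. For example, one can take $\gamma(k)=k^9\operatorname{polylog}k$ by [1]. Theorem 1 immediately gives the following, where the previous bound was $O(k^2\gamma(k))$.

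**Corollary 8.** A graph with no $k\times k$ grid minor, no $\mathrm{BT}_k$ minor and no path on $2^k$ vertices has treedepth $O(k\,\gamma(k))$.

**Formula size.** For a fixed pattern graph $G$ with at least one edge, the problem $\mathrm{SUB}(G)$ asks whether an $n$-vertex graph whose vertices are coloured by $V(G)$ contains a properly coloured copy of $G$. There is a minor-monotone parameter $\tau$ with the following properties; see [10, Section 1] for the statements and their sources.

- Formulas for $\mathrm{SUB}(G)$ that are monotone, or have depth $o(\log n)$, have size at least $n^{\tau(G)-o(1)}$.
- If $\operatorname{tw}(G)\ge k$, then $\tau(G)=\Omega(k/\log k)$.
- If $G$ has a $\mathrm{BT}_k$ minor or a path of length $2^k$, then $\tau(G)=\Omega(k)$.

Kush and Rossman combined these with [2] to obtain the lower bound $n^{\tilde\Omega(\operatorname{td}(G)^{1/3})}$.

**Corollary 9.** Formulas for $\mathrm{SUB}(G)$ that are monotone, or have depth $o(\log n)$, have size
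$$n^{\Omega\left(\sqrt{\operatorname{td}(G)/\log\operatorname{td}(G)}\right)}.$$

*Proof.* Write $\tau=\tau(G)$. By the last two properties, Theorem 1 applies to $G$ with $t=O(\tau\log(\tau+2))$ and $h,b=O(\tau)$. Hence $\operatorname{td}(G)=O(\tau^2\log(\tau+2))$. Now apply the first property. ∎
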